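\documentclass{amsart}
\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsthm, amsmath, amssymb, enumitem, mathtools}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rmks}{Remarks}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\slz}{\mathrm{SL}_2(\Z)}
\newcommand{\vt}[1]{\left\lvert #1 \right\rvert}
\newcommand{\sm}[4]{\left(\begin{smallmatrix} #1 & #2 \\ #3 & #4 \end{smallmatrix}\right)}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Vc}{\mathcal{V}}
\newcommand{\Wc}{\mathcal{W}}

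\title[Kloosterman sums in amortized square-root time]{Kloosterman sums in amortized square-root time and divisor sums over quadratic polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the Kloosterman sums $S(m,n;c)$ for all moduli $c \leq X$ can be computed in $X^{3/2}(\log X)^{O(1)}$ bit operations, also in the presence of a multiplier system. The same approach evaluates the additive divisor sum $\sum_{n \leq x} \tau(n)\tau(n+h)$ exactly in $O(x^{2/3+\varepsilon})$ bit operations.
\end{abstract}

\maketitle

{\small \textbf{Key words and phrases:} \textit{Kloosterman sums, Amortized complexity, Farey dissection, Divisor sums}}

\section{Introduction and statement of results}
The Kloosterman sums
\begin{align*}
S(m,n;c) \coloneqq \sum_{\substack{a,d \bmod c \\ ad \equiv 1 \bmod c}} e\left(\frac{ma+nd}{c}\right), \qquad e(x) \coloneqq \mathrm{e}^{2\pi i x},
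\end{align*}
govern the Fourier coefficients of Poincar\'e series. In many problems $m$ and $n$ are fixed while the modulus varies. This is the case for exact formulas of Rademacher type, for the conjecture of Linnik and Selberg, and for the questions of Katz \cite{katz} on the numbers $S(1,1;p)$ with $p$ prime, among them the horizontal Sato--Tate conjecture. Numerical work on these problems, such as that of Booker \cite{booker}, starts from a table of the sums for all moduli up to some bound $X$.

Twisted multiplicativity and the explicit evaluations for higher prime powers (see \cite[Chapter 4]{iwaniec}) essentially reduce this task to prime moduli. For a prime $p$ there is no closed formula, and the definition has $p-1$ terms. A fast Fourier transform yields $S(1,n;p)$ for all $n$ at almost the same cost, but this does not help if $p$ varies. Hence, the classical methods need $X^{2+o(1)}$ operations for the table, and we are not aware of a published algorithm with a smaller exponent. On a quantum computer, Bruin \cite{bruin} approximates a single sum in time quasi-linear in $\sqrt{p}$.

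For several other quantities attached to primes, much can be saved by treating all primes together. Harvey \cite{harvey} achieved this for zeta functions of hyperelliptic curves, and Costa, Gerbicz, Harvey \cite{cgh} for Wilson quotients. Their algorithms reduce one integral recurrence modulo many prime powers. This does not apply to Kloosterman sums, which lie in a different cyclotomic field for every $p$. It is therefore natural to ask whether work can be shared between different moduli at all. We show that it can, and that the cost per modulus drops to its square root.

The model of computation is specified in Section \ref{sec:pre}.
\begin{thm} \label{thm:main}
There is a deterministic algorithm which, given integers $X \geq 2$, $\ell \geq \log_2 X$, and $m,n$ with $\vt{m}, \vt{n} \leq X^{1/2}$, computes all the sums
\begin{align*}
S(m,n;c), \qquad 1 \leq c \leq X,
\end{align*}
with absolute error at most $2^{-\ell}$ in $\ll X^{3/2} \ell^{O(1)}$ bit operations.
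\end{thm}

\begin{rmks}
\begin{enumerate}
\item In particular, the cost per prime $p \leq X$ is $X^{1/2}(\log X)^{O(1)}$ for any accuracy which is a fixed power of $X$. The bound is an amortized one, and we claim nothing for a single modulus. The algorithm uses about as much memory as time.
\item We write $c$ as an inner product of two integer vectors, as Heilbronn \cite{heilbronn} did in his work on continued fractions, and tabulate an exponential sum over one of the vectors. Tabulating short exponential sums by the fast Fourier transform is an idea of Sch\"onhage \cite{schoenhage} and Hiary \cite{hiary} for the Riemann zeta function. Vishe \cite{vishe} reused computations along horocycles in order to evaluate modular $L$-functions. The point here is that the same tables serve all moduli.
\end{enumerate}
\end{rmks}

The proof uses no multiplicativity in $c$, and extends to weighted sums. Let $\Mc \subset \slz$ be the monoid of matrices with non-negative entries. It is freely generated by $L \coloneqq \sm{1}{0}{1}{1}$ and $R \coloneqq \sm{1}{1}{0}{1}$, and it contains the sets
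\begin{align*}
\Gc_c \coloneqq \left\{ \sm{a}{b}{c}{d} \in \slz \colon 1 \leq a,d \leq c \right\}, \qquad c \geq 1.
\end{align*}
A \emph{weight} of rank $r$ is a homomorphism of monoids $\rho \colon \Mc \to \C^{r \times r}$ such that all entries of all $\rho(\gamma)$ have modulus at most $1$. For real $m,n$ we put
\begin{align*}
S_{\rho}(m,n;c) \coloneqq \sum_{\gamma = \sm{a}{b}{c}{d} \in \Gc_c} \rho(\gamma) \, e\left(\frac{ma+nd}{c}\right).
\end{align*}

\begin{thm} \label{thm:weight}
Fix $r$. Theorem \ref{thm:main} holds for the entries of $S_{\rho}(m,n;c)$, for every weight $\rho$ of rank $r$ and all real $m,n$ with $\vt{m}, \vt{n} \leq X^{1/2}$. Here, $m$, $n$, $\rho(L)$, $\rho(R)$ are supplied with $\ell^{O(1)}$ binary digits.
\end{thm}

This covers the Kloosterman sums of all unitary multiplier systems of real weight on $\slz$, scalar or vector valued, with no congruence condition. It also gives, for every $c \leq X$, the exact number of reduced fractions $a/c \in (0,1)$ whose partial quotients obey a fixed bound. See Section \ref{sec:examples} for both statements.

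The decomposition behind these results has a second application. Let $\tau$ be the divisor function. The hyperbola method evaluates $\sum_{n \leq x} \tau(n)$ in about $\sqrt{x}$ steps. In contrast, the sums of $\tau(n)\tau(n+h)$ and $\tau(n^2+h)$, whose asymptotics were studied by Ingham \cite{ingham} and Hooley \cite{hooley}, are computed by sieving in time $x^{1+o(1)}$. We know of no earlier sublinear algorithm for them.

\begin{thm} \label{thm:div}
Fix $\varepsilon > 0$ and a monic quadratic polynomial $f \in \Z[n]$ with non-zero discriminant. There is a deterministic algorithm which, given $x \in \N$, computes
\begin{align*}
D_f(x) \coloneqq \sum_{\substack{1 \leq n \leq x \\ f(n) > 0}} \tau(f(n))
\end{align*}
exactly in $O(x^{2/3+\varepsilon})$ bit operations. The same holds for $\sum_{n \leq x} \tau(n)\tau(n+h)$ with any fixed $h \geq 1$.
\end{thm}

We construct the decomposition in Section \ref{sec:cells}. Theorems \ref{thm:main} and \ref{thm:weight} are proved in Section \ref{sec:kloo}, and Theorem \ref{thm:div} in Section \ref{sec:div}.

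\section{Preliminaries} \label{sec:pre}

\subsection{Model of computation} \label{sec:model}
We count bit operations on a random access machine. All decisions and memory addresses in our algorithms come from exact arithmetic with integers of $O(\log X)$, respectively $O(\log x)$, bits.

Approximate numbers occur only in Section \ref{sec:kloo}. There we evaluate circuits of additions and multiplications. Their inputs are the given data, rational numbers, $\pi$, and values of $e(\cdot)$, and the latter can be computed to any precision in time polynomial in the number of digits. Long sums are added along balanced trees, and a fast Fourier transform has logarithmic depth. Thus, our circuits have depth $\ell^{O(1)}$, and all their exact intermediate values will be at most $2^{\ell^{O(1)}}$ in modulus. Each level of such a circuit magnifies the rounding error by a factor of at most $2^{\ell^{O(1)}}$. Consequently, fixed-point arithmetic with $\ell^{O(1)}$ digits makes the total rounding error negligible, and it suffices to count arithmetic operations and to control truncation errors.

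All truncations rely on the estimate
\begin{align} \label{eq:taylor}
\Bigg\lvert e(x_1+x_2) - \sum_{0 \leq s,t < K} \frac{(2\pi i x_1)^s (2\pi i x_2)^t}{s! \, t!} \Bigg\rvert \leq 2^{-K}
\end{align}
for $x_1,x_2 \in [-4,4]$ and $K \geq 200$. It holds because each of the two Taylor remainders is at most $(8\pi)^K/K! \leq 0.35^K$.

\subsection{Unimodular matrices}
For $c \geq 2$ the map $\gamma \mapsto a/c$ is a bijection from $\Gc_c$ to the set of reduced fractions in $(0,1)$ with denominator $c$. The diagonal entries of an element of $\Mc$ are positive.

If $\gamma \in \Mc$ has entries at most $Z \geq 2$, then the Euclidean algorithm writes $\gamma$ as a product of $O(\log Z)$ powers of $L$ and $R$ with exponents at most $Z$. By repeated squaring, we obtain $\rho(\gamma)$ from $O((\log Z)^2)$ matrix multiplications.

Recall that consecutive Farey fractions $p_2/u_2 < p_1/u_1$ of order $U$ in $[0,1]$ satisfy
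\begin{align} \label{eq:farey}
p_1u_2 - p_2u_1 = 1, \qquad \max(u_1,u_2) \leq U < u_1+u_2,
\end{align}
and are determined by $(u_1,u_2)$. The first identity alone implies that every fraction strictly between them has denominator at least $u_1+u_2$.

\subsection{Integral binary quadratic forms}
We write $Q = [A,B,C]$ for the form $Ax^2+Bxy+Cy^2$, and $B(Q)$ for its middle coefficient. A matrix $\gamma = \sm{a}{b}{c}{d} \in \slz$ acts from the right by $(Q \circ \gamma)(x,y) \coloneqq Q(ax+by,cx+dy)$, and preserves the discriminant. We have
\begin{align} \label{eq:middle}
B(Q \circ \gamma) = 2Aab + B(ad+bc) + 2Ccd,
\end{align}
as well as
\begin{align} \label{eq:children}
Q \circ L = [A+B+C, B+2C, C], \qquad Q \circ R = [A, B+2A, A+B+C].
\end{align}

\section{Construction of a dissection} \label{sec:cells}
We would like to factor matrices as $\gamma = PV$, where $P$ and $V$ range independently over short lists. The Farey dissection provides such a factorization, but the list of $V$ is too long on the arcs next to a fraction with small denominator. Hence, we subdivide these arcs further.

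\subsection{Cells}
Throughout, $j \in \{1,2\}$ is an index and $k \coloneqq 3-j$ is the other one.
\begin{defn}
A \emph{type} is a pair $(j,\Lambda)$, where $\Lambda \in \{1,2,4,8,\ldots\}$. Its cone is
\begin{align*}
\Cc_{j,\Lambda} \coloneqq \left\{ v \in \R^2 \colon 0 < v_k < \Lambda v_j \right\}.
\end{align*}
A \emph{cell} consists of a type and a matrix $P = \sm{p_1}{p_2}{u_1}{u_2} \in \Mc$ with $u_1,u_2 \geq 1$. We denote the rows of $P$ by $p$ and $u$. The \emph{interval} of the cell is
\begin{align*}
I \coloneqq \left\{ \frac{p \cdot v}{u \cdot v} \colon v \in \Cc_{j,\Lambda} \right\},
\end{align*}
that is, the open interval with endpoints $\frac{p_j}{u_j}$ and $\frac{p_j+\Lambda p_k}{u_j+\Lambda u_k}$.
\end{defn}

\begin{lemma} \label{lem:dissect}
Let $2 \leq U \leq X$ be integers. In $\ll U^2 (\log X)^{O(1)}$ bit operations one can list $O(U^2 \log X)$ cells and a set $\Ec \subset [0,1]$ of $O(U^2 \log X)$ reduced fractions with the following properties.
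\begin{enumerate}[label=(\roman*)]
\item The intervals of the cells are pairwise disjoint subsets of $(0,1) \setminus \Ec$. Together with $\Ec$, they contain every fraction in $[0,1]$ with denominator at most $X$.
\item Every cell satisfies $p_1 \leq u_1$, $p_2 \leq u_2$, $u_j < X$, and
\begin{align} \label{eq:size}
u_k \leq U, \qquad \tfrac{1}{2}\Lambda U \leq u_j < \Lambda U.
\end{align}
In particular, only $O(\log X)$ types occur.
\end{enumerate}
\end{lemma}

\begin{proof}
Take two consecutive Farey fractions of order $U$, and form the matrix $P$ according to \eqref{eq:farey}. Choose $j$ with $u_j \geq u_k$, so that $u_j > U/2$. As long as $u_j < X$, we repeat the following step. We let $\Lambda \geq 1$ be the power of two determined by \eqref{eq:size}, record the cell $(j,\Lambda,P)$, and add $\Lambda$ times the $k$-th column of $P$ to its $j$-th column.

The step preserves the determinant and the $k$-th column, and it moves $p_j/u_j$ towards $p_k/u_k$. The recorded interval lies between the old and the new value of $p_j/u_j$. When the process stops, every fraction strictly between $p_j/u_j$ and $p_k/u_k$ has denominator at least $u_j+u_k > X$. Let $\Ec$ consist of the Farey fractions of order $U$ and of the endpoints of all recorded intervals. Then (i) and (ii) hold.

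It remains to count. Since $\Lambda > u_j/U$, each step multiplies $u_j$ by more than $1+u_k/U$. Hence, one Farey arc produces $O\big(\frac{U}{u_k} \log X\big)$ cells. At most $2u_k$ arcs belong to a given value of $u_k$, because initially $U-u_k < u_j \leq U$. Summing over $u_k \leq U$ proves the claim.
\end{proof}

\subsection{Factorization}
We write $V = \sm{v_1}{v_1'}{v_2}{v_2'}$, and denote the columns of $V$ by $v$ and $v'$. Inequalities between vectors are understood componentwise.

\begin{lemma} \label{lem:factor}
Let $(j,\Lambda,P)$ be a cell from Lemma \ref{lem:dissect} with interval $I$.
\begin{enumerate}[label=(\roman*)]
\item The map $V \mapsto \gamma = PV$ is a bijection
\begin{align*}
\left\{ V \in \Mc \colon v \in \Cc_{j,\Lambda} \right\} \longrightarrow \left\{ \sm{a}{b}{c}{d} \in \Mc \colon c \geq 1, \ \tfrac{a}{c} \in I \right\},
\end{align*}
and we have $c = u \cdot v$, $d = u \cdot v'$.
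\item We have $\gamma \in \Gc_c$ if and only if $v' \leq v$. Every primitive $v \in \Cc_{j,\Lambda} \cap \Z^2$ is the first column of exactly one matrix $V_v \in \Mc$ with $v' \leq v$.
\item Letting $\epsilon \coloneqq (-1)^j$, we have
\begin{align*}
\frac{a}{c} = \frac{p_j}{u_j} + \frac{\epsilon v_k}{u_j c}, \qquad \frac{d}{c} = \frac{v_j'}{v_j} - \frac{\epsilon u_k}{v_j c}.
\end{align*}
\end{enumerate}
\end{lemma}

\begin{proof}
We begin with an observation. Let $v,w \in \Z^2$ with $v_1,v_2 \geq 1$ and $\det(v,w) = \pm 1$. The entries of $w$ cannot have strictly opposite signs, since otherwise $\vt{\det(v,w)} \geq 2$. Therefore $w \geq 0$ if and only if $u \cdot w \geq 0$, and in this case $u \cdot w \geq 1$.
\begin{enumerate}[label=(\roman*)]
\item The map is clearly well-defined and injective. Given $\gamma$ on the right-hand side, put $V \coloneqq P^{-1}\gamma \in \slz$. Then $a/c \in I$ and $c > 0$ imply $v \in \Cc_{j,\Lambda}$. Since $u \cdot v' = d > 0$, the observation gives $v' \geq 0$.
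\item We have $1 \leq a < c$, because $I \subset (0,1)$. The observation with $w = v-v'$ shows that $d \leq c$ is equivalent to $v' \leq v$. For primitive $v$, the condition $\det(v,v') = 1$ determines $v'$ up to multiples of $v$. Exactly one choice satisfies $1 \leq u \cdot v' \leq u \cdot v$, which means $0 \leq v' \leq v$.
\item Using $\det P = \det V = 1$, we compute
\begin{align*}
u_j a - p_j c = v_k(p_ku_j - p_ju_k) = \epsilon v_k, \qquad v_j d - v_j' c = u_k(v_jv_k' - v_kv_j') = -\epsilon u_k,
\end{align*}
and divide by $u_jc$ and $v_jc$ respectively. \qedhere
\end{enumerate}
\end{proof}

\section{Kloosterman sums} \label{sec:kloo}

\subsection{Sums over prescribed inner products}
The following lemma is the step at which the moduli share their work. Its proof contains a non-uniform fast Fourier transform, in the version of Anderson, Dahleh \cite{anda}.

\begin{lemma} \label{lem:inner}
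Let $u^{(1)}, \ldots, u^{(J)} \in \N^2$, and let $\Vc \subset \{1,\ldots,H\}^2$ be non-empty. Suppose that $u^{(g)} \cdot v < N$ for all $g \leq J$ and $v \in \Vc$. Let $\lambda \geq \log_2(HJN)$, and let $\alpha(g)$, $\beta(v)$ be complex numbers of modulus at most $2^{\lambda}$. Then all the numbers
\begin{align*}
\Sigma(c) \coloneqq \sum_{\substack{g \leq J, \ v \in \Vc \\ u^{(g)} \cdot v = c}} \alpha(g)\beta(v), \qquad 0 \leq c < N,
\end{align*}
can be computed with error at most $2^{-\lambda}$ in $\ll (H^2+JN)\lambda^{O(1)}$ bit operations.
\end{lemma}

\begin{proof}
We may assume that $N$ is a power of two. Define $F(\xi) \coloneqq \sum_{v \in \Vc} \beta(v) e(\xi \cdot v)$ for $\xi \in \R^2$. For $0 \leq h < N$ we have
\begin{align} \label{eq:dft}
\sum_{0 \leq c < N} \Sigma(c) \, e\left(\frac{hc}{N}\right) = \sum_{g \leq J} \alpha(g) F\left(\frac{h u^{(g)}}{N}\right).
\end{align}
Thus, we need $JN$ values of $F$.

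Let $Z$ be the power of two with $H < Z \leq 2H$, and put $K \coloneqq \lceil 5\lambda \rceil + 200$. For $0 \leq s,t < K$ we tabulate
\begin{align*}
F_{s,t}(z) \coloneqq \sum_{v \in \Vc} \beta(v) \left(\frac{v_1}{Z}\right)^s \left(\frac{v_2}{Z}\right)^t e\left(\frac{z \cdot v}{Z}\right), \qquad z \in (\Z/Z\Z)^2.
\end{align*}
These are $K^2$ two-dimensional fast Fourier transforms, which take $O(K^2 Z^2 \log Z)$ arithmetic operations.

Given $\xi = hu^{(g)}/N$, write $Z\xi = z+\eta$ with $z \in \Z^2$ and $\vt{\eta_1}, \vt{\eta_2} \leq \frac{1}{2}$. By \eqref{eq:taylor},
\begin{align*}
\Bigg\lvert F(\xi) - \sum_{0 \leq s,t < K} \frac{(2\pi i \eta_1)^s (2\pi i \eta_2)^t}{s! \, t!} F_{s,t}(z) \Bigg\rvert \leq 2^{\lambda-K} H^2.
\end{align*}
Hence, $O(K^2JN)$ further operations yield \eqref{eq:dft} for all $h$, with truncation error at most $2^{2\lambda-K}H^2J \leq 2^{-\lambda-1}$. Finally, one inverse fast Fourier transform of length $N$ recovers all $\Sigma(c)$. It does not increase the maximal error. Rounding is handled as in Section \ref{sec:model}.
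\end{proof}

\subsection{Separation of variables}
Let $\rho$, $m$, $n$, $X$, $\ell$ be as in Theorem \ref{thm:weight}. We apply Lemma \ref{lem:dissect} with
\begin{align*}
U \coloneqq \big\lceil X^{1/4} \big\rceil,
\end{align*}
and note that $\vt{m}, \vt{n} \leq U^2$.

We compute the sums with $c < U^3$ from the definition. Together they have $O(U^6) = O(X^{3/2})$ terms. We also evaluate the $O(U^2 \log X)$ terms with $a/c \in \Ec$ individually. From now on we suppose that $U^3 \leq c \leq X$. Every remaining term of $S_{\rho}(m,n;c)$ belongs to exactly one cell.

Fix a type $(j,\Lambda)$, and let $S_{j,\Lambda}(c)$ be the contribution of the cells of this type. Define
\begin{align*}
\Vc \coloneqq \left\{ v \in \Cc_{j,\Lambda} \cap \Z^2 \colon v \text{ primitive}, \ v_j \leq \frac{2X}{\Lambda U} \right\}.
\end{align*}
This set depends on the type only. By \eqref{eq:size}, it contains every primitive $v \in \Cc_{j,\Lambda}$ with $u \cdot v \leq X$ for some cell of this type. Conversely, all $v \in \Vc$ and all cells of this type satisfy
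\begin{align} \label{eq:box}
v_1, v_2 \leq \frac{2X}{U}, \qquad u \cdot v < 4X.
\end{align}
From Lemma \ref{lem:factor} we infer
\begin{align*}
S_{j,\Lambda}(c) = \sum_{\substack{P, \ v \in \Vc \\ u \cdot v = c}} \rho(P)\rho(V_v) \, e\left(\frac{mp_j}{u_j}\right) e\left(\frac{nv_j'}{v_j}\right) e\left(\frac{\epsilon m v_k}{u_j c} - \frac{\epsilon n u_k}{v_j c}\right),
\end{align*}
where $P$ runs through the cells of type $(j,\Lambda)$.

Only the last factor couples $P$ and $v$, and it barely oscillates. Indeed, using $v_k < \Lambda v_j$, $c \geq u_jv_j$, and \eqref{eq:size}, we obtain
\begin{align*}
\vt{\frac{m v_k}{u_j c}} \leq \frac{U^2 \Lambda}{u_j^2} \leq 4, \qquad \vt{\frac{n u_k}{v_j c}} \leq \frac{U^3}{c} \leq 1.
\end{align*}
We apply \eqref{eq:taylor} with $K \coloneqq 2\ell+200$. This replaces $S_{j,\Lambda}(c)$ by
\begin{align} \label{eq:separated}
\sum_{0 \leq s,t < K} \frac{1}{s! \, t!} \left(\frac{2\pi i \epsilon m}{c}\right)^s \left(\frac{-2\pi i \epsilon n}{c}\right)^t \sum_{\substack{P, \ v \in \Vc \\ u \cdot v = c}} \alpha_{s,t}(P) \beta_{s,t}(v),
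\end{align}
where
\begin{align*}
\alpha_{s,t}(P) \coloneqq \frac{u_k^t}{u_j^s} \, e\left(\frac{mp_j}{u_j}\right) \rho(P), \qquad \beta_{s,t}(v) \coloneqq \frac{v_k^s}{v_j^t} \, e\left(\frac{nv_j'}{v_j}\right) \rho(V_v).
\end{align*}
Since $\Gc_c$ has at most $X$ elements, the resulting error in each entry, summed over all types, is at most $2^{-K}X \leq 2^{-\ell-200}$.

\subsection{The running time}
Each of the matrices $\alpha_{s,t}(P)$, $\beta_{s,t}(v)$ can be computed in $\ell^{O(1)}$ bit operations, and its entries are at most $X^K$ in modulus. The coefficients in front of the inner sums in \eqref{eq:separated} have total modulus at most $\mathrm{e}^{4\pi}$, because $\vt{m}, \vt{n} \leq c$. Hence, it suffices to know the inner sums with error $2^{-\lambda}$, where $\lambda$ is a sufficiently large constant multiple of $K \log X$.

Expanding the matrix product, each inner sum amounts to $r^3$ sums of the shape considered in Lemma \ref{lem:inner}. By \eqref{eq:box} and Lemma \ref{lem:dissect}, we may take
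\begin{align*}
H = \left\lfloor \frac{2X}{U} \right\rfloor, \qquad N = 4X, \qquad J \ll U^2 \log X.
\end{align*}
There are $K^2$ pairs $(s,t)$ and $O(\log X)$ types. In conclusion, we obtain all the sums $S_{\rho}(m,n;c)$ with $c \leq X$ in
\begin{align*}
\ll \left(U^6 + \frac{X^2}{U^2} + XU^2\right) \ell^{O(1)} \ll X^{3/2} \ell^{O(1)}
\end{align*}
bit operations. This proves Theorem \ref{thm:weight}, and the choice $\rho = 1$ proves Theorem \ref{thm:main}.

\subsection{Two examples of weights} \label{sec:examples}

\subsubsection{Multiplier systems}
Let $\nu \colon \slz \to \mathrm{U}(r)$ be a multiplier system of weight $w \in \R$. This means that $\nu(\gamma)(cz+d)^w$, formed with the principal branch, is a factor of automorphy on the upper half plane. If $\gamma \in \Mc$, then $\arg(cz+d) \in [0,\pi)$. The sum of two such arguments lies in $[0,2\pi)$, so the arguments add exactly when two elements of $\Mc$ are multiplied. Thus, $\nu$ is multiplicative on $\Mc$, and its entrywise conjugate $\overline{\nu}$ is a weight. In a basis with $\nu(R) = \mathrm{diag}(e(\kappa_1), \ldots, e(\kappa_r))$, the Kloosterman sums attached to $\nu$ are the $(g,h)$-entries of $S_{\overline{\nu}}(m+\kappa_g, n+\kappa_h; c)$ with $m,n \in \Z$.

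\subsubsection{Bounded partial quotients}
Let $a/c = [0;a_1,\ldots,a_t]$ with $a_t \geq 2$. The corresponding element of $\Gc_c$ is obtained from the word $L^{a_1}R^{a_2}L^{a_3}\cdots$ by lowering the last exponent by one and appending $L$. Hence, for a fixed bound $A$, a deterministic finite automaton recognizes the condition $a_1, \ldots, a_t \leq A$. Its transition matrices define a weight $\rho$ with entries in $\{0,1\}$. The counting function in Zaremba's problem is a sum of entries of $S_{\rho}(0,0;c)$, and we recover it exactly by rounding.

\section{Divisor sums} \label{sec:div}
Let $f(n) = n^2+f_1n+f_0$ have discriminant $\Delta \neq 0$. In this section, implied constants are effective and may depend on $f$ and $\varepsilon$, and $x$ is assumed to be large.

\subsection{Passage to quadratic forms}
Let $\Pc$ be the set of forms $[A,B,C]$ of discriminant $\Delta$ with $A,C \geq 1$ and $B \geq 0$. If $B = 2n+f_1$, then $B^2-4AC = \Delta$ is equivalent to $AC = f(n)$. Hence, up to finitely many terms which do not depend on $x$, the sum $D_f(x)$ equals
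\begin{align} \label{eq:count}
\#\left\{ Q \in \Pc \colon B(Q) \leq y \right\}, \qquad y \coloneqq 2x+f_1.
\end{align}
By \eqref{eq:children}, the monoid $\Mc$ preserves $\Pc$. We call a form in $\Pc$ a \emph{root} if it lies neither in $\Pc \circ L$ nor in $\Pc \circ R$. The following is a variant of classical reduction theory, compare \cite[Lecture 1]{conway}.

\begin{lemma} \label{lem:roots}
Every $Q \in \Pc$ can be written uniquely as $Q_0 \circ \gamma$ with a root $Q_0$ and $\gamma \in \Mc$. If $\Delta$ is not a square, there are finitely many roots. If $\Delta = \delta^2$ with $\delta \in \N$, the roots are the forms $[\mu, 2\mu+\delta, \mu+\delta]$ and $[\mu+\delta, 2\mu+\delta, \mu]$ with $\mu \geq 1$, and finitely many others.
\end{lemma}

\begin{proof}
By \eqref{eq:children}, a form $[A,B,C] \in \Pc$ lies in $\Pc \circ L$ if and only if $2C \leq B < A+C$, and in $\Pc \circ R$ if and only if $2A \leq B < A+C$. These conditions exclude each other, and passing to the predecessor lowers $B$. This proves the first claim.

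A root satisfies $B < 2\min(A,C)$ or $B \geq A+C$. In the first case $-\Delta \geq 4\min(A,C)-1$, so $B$ is bounded. If $B > A+C$, then $\Delta \geq B^2-(A+C)^2 \geq B$, and $B$ is bounded again. Only finitely many forms in $\Pc$ have a given $B$. Finally, $B = A+C$ is equivalent to $\Delta = (A-C)^2$.
\end{proof}

The roots themselves are trivial to count. Interchanging $A$ and $C$ permutes the roots and interchanges $L$ and $R$. Consequently, the remaining part of \eqref{eq:count} is twice the number of pairs $(Q_0,\gamma)$, with $Q_0$ a root, such that
\begin{align} \label{eq:pairs}
\gamma \in L\Mc, \qquad B(Q_0 \circ \gamma) \leq y.
\end{align}
The set $L\Mc$ consists of the matrices in $\Mc$ with $1 \leq a \leq c$, and such a matrix is determined by $(c,d)$. For a root $Q_0 = [A,B,C]$ put $\mu \coloneqq \min(A,C)$. Each value of $\mu$ belongs to $O(1)$ roots, and the coefficients of $Q_0$ are $O(\mu)$. By \eqref{eq:middle}, the condition \eqref{eq:pairs} implies
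\begin{align} \label{eq:cd}
2\mu cd \leq y.
\end{align}

\subsection{Reduction to two short lists}
Let $Y \coloneqq \lceil \sqrt{y} \rceil$. If $\mu > Y$, then $Q_0$ belongs to one of the two families in Lemma \ref{lem:roots}, and $cd \leq Y$. This leaves $O(Y \log y)$ matrices $\gamma$. For each of them $B(Q_0 \circ \gamma)$ is an increasing linear function of $\mu$ in either family, so the admissible $\mu$ are counted by a division.

For each root with $\mu \leq Y$, we apply Lemma \ref{lem:dissect} with $X = y$ and $U = 1+\lceil \sqrt{Y/\mu} \rceil$, so that
\begin{align} \label{eq:muU}
Y \leq \mu U^2 \ll Y.
\end{align}
Summed over these roots, we obtain $O(Y (\log y)^2)$ cells and exceptional fractions. By \eqref{eq:cd}, they account for all relevant values of $a/c$. The matrices in $L\Mc$ with a given $a/c \in \Ec \setminus \{0\}$ are $\gamma_0 R^t$ with one $\gamma_0 \in \Gc_c$ and $t \geq 0$. By \eqref{eq:children}, the admissible $t$ are counted by a division.

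In all other cases $\gamma = PV$ as in Lemma \ref{lem:factor} (i). Since $cd \geq u_j^2 v_jv_j'$, we deduce from \eqref{eq:size}, \eqref{eq:cd}, and \eqref{eq:muU} that $v_jv_j' \leq 2Y/\Lambda^2$. If $v_j' = 0$, then $j = 1$ and $V = L^t$ with $1 \leq t < \Lambda$, and one division per cell suffices once more.

Now, fix one of the $O(\log y)$ types $(j,\Lambda)$. Let $\Ac$ be the list of the forms $Q_0 \circ P$, where $Q_0$ runs through the roots with $\mu \leq Y$, and $P$ through the cells of this type belonging to $Q_0$. Furthermore, let
\begin{align*}
\Wc \coloneqq \left\{ V \in \Mc \colon v \in \Cc_{j,\Lambda}, \ 1 \leq v_jv_j' \leq \frac{2Y}{\Lambda^2} \right\}.
\end{align*}
Given $(v_j,v_j')$, the determinant fixes $v_k$ modulo $v_j$, and $v_k$ fixes $v_k'$. This leaves at most $\Lambda$ matrices. Hence, both lists have $O(Y (\log y)^2)$ elements, and can be written down in $Y (\log y)^{O(1)}$ bit operations. It remains to count the pairs
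\begin{align} \label{eq:final}
(Q,V) \in \Ac \times \Wc \quad \text{with} \quad B(Q \circ V) \leq y.
\end{align}
We may assume that $\Lambda^2 \leq 2Y$, since otherwise $\Wc$ is empty. Note that the map $(Q,V) \mapsto Q \circ V$ from $\Ac \times \Wc$ to $\Pc$ is injective by Lemmas \ref{lem:dissect}, \ref{lem:factor}, and \ref{lem:roots}.

\subsection{Counting the pairs}
This is a range counting problem with two degrees of freedom on either side. For $n$ points and $n$ half planes, the cost $n^{4/3+\varepsilon}$ is familiar from computational geometry, see Chazelle \cite{chazelle} for instance. In our case, the divisor bound permits a direct argument.

\subsubsection{Normalization}
For $Q = [Q_1,B(Q),Q_2] \in \Ac$ and $V \in \Wc$ we abbreviate $t \coloneqq v_1v_2'+v_2v_1'$, and define
\begin{align*}
\phi \coloneqq \frac{1}{Y} \left(\frac{Q_j}{\Lambda^2}, \frac{B(Q)}{\Lambda}, Q_k\right), \qquad \psi \coloneqq \frac{1}{Y} \left(2\Lambda^2 v_jv_j', \ \Lambda t, \ 2v_kv_k'\right).
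\end{align*}
By \eqref{eq:middle}, we have $\phi \cdot \psi = B(Q \circ V)/Y^2$. Thus, the inequality in \eqref{eq:final} reads $\phi \cdot \psi \leq \theta$, where $\theta \coloneqq y/Y^2 \in [\frac{1}{4},1]$.

All entries of $\phi$ and $\psi$ are non-negative and $O(1)$. For $\phi$ this follows from Lemma \ref{lem:dissect} (ii) and \eqref{eq:muU}. For $\psi$ it follows from $t = 2v_kv_j' \pm 1 \leq 3\Lambda v_jv_j'$ and $4v_jv_j'v_kv_k' = t^2-1$. Moreover,
\begin{align*}
\phi_2^2 - 4\phi_1\phi_3 = \frac{\Delta}{\Lambda^2Y^2}, \qquad \psi_2^2 - \psi_1\psi_3 = \frac{\Lambda^2}{Y^2} \leq \frac{2}{Y}.
\end{align*}
Put $T \coloneqq \lceil y^{1/6} \rceil$. Since $Y^{-1/2} \ll T^{-1}$, we infer
\begin{align} \label{eq:cone}
\phi_2 = 2\sqrt{\phi_1\phi_3} + O(T^{-1}), \qquad \psi_2 = \sqrt{\psi_1\psi_3} + O(T^{-1}).
\end{align}
Writing $\phi^* \coloneqq (\sqrt{\phi_1}, \sqrt{\phi_3})$ and $\psi^* \coloneqq (\sqrt{\psi_1}, \sqrt{\psi_3})$, this gives
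\begin{align} \label{eq:planar}
\phi \cdot \psi = (\phi^* \cdot \psi^*)^2 + O(T^{-1}).
\end{align}

\subsubsection{Grouping}
We sort $\Ac$ into groups according to the integer parts of the entries of $T\phi^*$, and $\Wc$ according to those of $T\psi^*$. These integer parts can be computed exactly. Each list splits into $O(T^2)$ groups. By \eqref{eq:cone}, the vectors $\phi$ and $\psi$ vary by $O(T^{-1})$ within a group.

Choose a representative of each group. For a pair of groups with representatives $\phi^0$, $\psi^0$, all their members satisfy
\begin{align}
\vt{\phi \cdot \psi - \phi^0 \cdot \psi^0} &\leq \frac{M}{T}, \label{eq:first} \\
\vt{\phi \cdot \psi - \left(\phi \cdot \psi^0 + \phi^0 \cdot \psi - \phi^0 \cdot \psi^0\right)} &= \vt{(\phi-\phi^0) \cdot (\psi-\psi^0)} \leq \frac{M}{T^2}, \label{eq:second}
\end{align}
where the integer $M$ depends only on $f$. We call the pair of groups \emph{critical} if $\vt{\phi^0 \cdot \psi^0 - \theta} \leq M/T$.

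We inspect all $O(T^4) = O(y^{2/3})$ pairs of groups. By \eqref{eq:first}, a pair which is not critical contributes either nothing or the product of the two cardinalities to \eqref{eq:final}, according to the sign of $\phi^0 \cdot \psi^0 - \theta$.

\subsubsection{Critical pairs}
By \eqref{eq:planar}, a critical pair satisfies $(\phi^0)^* \cdot (\psi^0)^* = \sqrt{\theta} + O(T^{-1})$. Both vectors are bounded, so both have length $\gg 1$. If one of them is fixed, the other is therefore confined to a bounded part of a strip of width $O(T^{-1})$. Hence, each group belongs to $O(T)$ critical pairs.

For every critical pair, we sort the vectors $\psi$ of the second group by the value of $\phi^0 \cdot \psi$. For each $\phi$ in the first group, two binary searches locate those $\psi$ for which
\begin{align} \label{eq:doubt}
\vt{\phi \cdot \psi^0 + \phi^0 \cdot \psi - \phi^0 \cdot \psi^0 - \theta} \leq \frac{M}{T^2}.
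\end{align}
By \eqref{eq:second}, all earlier $\psi$ satisfy $\phi \cdot \psi < \theta$, and all later ones satisfy $\phi \cdot \psi > \theta$. Sorting and searching take $TY (\log y)^{O(1)} \ll y^{2/3+\varepsilon}$ bit operations in total.

We test the pairs satisfying \eqref{eq:doubt} one by one. By \eqref{eq:second}, each of them gives a form $Q \circ V \in \Pc$ with
\begin{align*}
\vt{B(Q \circ V) - y} \leq \frac{2MY^2}{T^2} \ll y^{2/3},
\end{align*}
and these forms are distinct. For each $B$ in this range, $\Pc$ contains $O(y^{\varepsilon})$ forms with middle coefficient $B$, since $4AC = B^2-\Delta$. Thus, there are $O(y^{2/3+\varepsilon})$ such tests.

All computations involve rational numbers of $O(\log y)$ bits and are exact. Summing over the types, we have computed $D_f(x)$ in $O(x^{2/3+\varepsilon})$ bit operations. Finally, the identity
\begin{align*}
\tau(n)\tau(n+h) = \sum_{g \mid \gcd(n,h)} \tau\left(\frac{n}{g}\left(\frac{n}{g}+\frac{h}{g}\right)\right)
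\end{align*}
expresses $\sum_{n \leq x} \tau(n)\tau(n+h)$ as the sum of $D_f(\lfloor x/g \rfloor)$ with $f(n) = n(n+h/g)$ over the divisors $g$ of $h$. This proves Theorem \ref{thm:div}.

\end{document}
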